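\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{{\cal D}}
\newcommand{\Dh}{\widehat D}
\newcommand{\Vh}{\widehat V}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Dark Energy and Distance Duality from Sunyaev-Zel'dovich
and X-ray measurements without a cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster distances from the Sunyaev-Zel'dovich (SZ) effect and X-ray
emission constrain dark energy and the duality parameter
$\eta=D_L/[D_A(1+z)^2]$, but only after the gas has been described by a
geometric model or calibrated on simulations. We show that this step can
be removed. The ratio between a moment of the SZ power spectrum of a
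cluster and a moment of its X-ray spectrum has mean exactly $\eta^2D_A$
over random orientations, whatever the shape, substructure and
temperature distribution of the gas. The same map gives an unbiased
estimate of the variance caused by the unknown orientation. We prove that
this estimator has the smallest scatter among all regular estimators that
use the same data and are unbiased for every cluster. For ellipsoids it
amounts to using twice the area of an isophote divided by its perimeter
as the angular size. This raises by $12\%$ the typical distance in an
elliptical catalogue often used in duality tests. The effects of finite
resolution and bandwidth are given in closed form. Our results are
analytic, and we report no new measurement of $\eta$ or $w$.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about dark energy comes from distances, and a small
error in a distance indicator can imitate a change in the equation of
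state $w$. A basic check is to compare the luminosity distance $D_L$ with
the angular diameter distance $D_A$. In a metric theory of gravity in
which photons are conserved, the ratio
\be
\eta(z)=\frac{D_L(z)}{(1+z)^2D_A(z)}
\ee
equals one. A different value would signal absorption, a systematic error
or new physics (see e.g.\ \cite{kunz}).

Galaxy clusters allow this test with no distance ladder and no standard
ruler from the early universe. Their Sunyaev-Zel'dovich (SZ) and X-ray
signals give a distance \cite{silk} which, as shown in \cite{uzan}, is
the combination
\be
\D=\eta^2D_A .
\ee
De Bernardis, Giusarma and Melchiorri \cite{dgm} used the 38 clusters of
\cite{bonamente} to obtain $-1.18<w<-0.35$, $\eta=0.97\pm0.03$ within the
$\Lambda$CDM model, and $\eta=1.01\pm0.07$ from a comparison with type Ia
supernovae (SN-Ia), all at $68\%$ c.l. The last result is independent of
the cosmological model. It does depend on the cluster model, since the
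distances assume smooth and spherical gas.

This dependence is still present. Recent tests \cite{hu1,hu2} rely on the
same spherical distances, and the outcome is known to change when the
elliptical fits of \cite{defilippis} are used instead
\cite{holanda,meng}. The bias from asphericity has been evaluated for
families of triaxial models \cite{sulkanen,wang,buote}, and can be
corrected within such models by adding lensing data \cite{fox}. The
internal structure matters more. For the spherical isothermal analysis,
Ref.~\cite{kawahara} found that inhomogeneities multiply the inferred
$H_0$ by $1.04$--$1.3$, and the use of a spectroscopic temperature
multiplies it by $0.7$--$0.85$. The most advanced treatment takes the
distribution of the total bias from hydrodynamical simulations. In
\cite{kozmanyan} this correction moves $H_0$ from $70\pm1.5$ to
$67\pm3$~km\,s$^{-1}$\,Mpc$^{-1}$, and in \cite{deluca} it is refined
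with morphological information and validated on mock samples. Such a
correction is accurate to the extent that the simulated clusters resemble
the real ones at every redshift.

In this paper we construct a cluster distance that needs no such
correction, because it is unbiased for every gas distribution separately.
We proceed in three steps. First, we derive the estimator and its
variance, and prove that it is optimal. Second, we compare it with the
usual estimators and compute the effects of a finite instrument. Third,
we obtain versions of the three tests of \cite{dgm} that contain no model
of the gas.

Several of our tools come from other problems. The relation between the
mean square of a field and the power spectrum of its projections is the
Plancherel formula of tomography \cite{natterer}, and was applied to
interstellar turbulence in \cite{brunt}. Fourier slices were used to
deproject axisymmetric clusters in \cite{zaroubi}, and the thermal
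continuum was studied as a Laplace transform in \cite{craig}. Our
variance argument is adapted from local stereology \cite{jensen}. To our
knowledge, the distance estimator and its optimality are new. Section II
contains the derivations and Section III our conclusions.

\section{Analysis and Results}

We describe a cluster at redshift $z$ by its electron density
$n_e({\bf x})$ and temperature $T({\bf x})$, the latter in energy units.
Both are arbitrary, provided that the pressure $P=n_eT$ and its square
have finite, non-zero integrals. We assume neither symmetry nor
hydrostatic equilibrium. The data are the Compton map and the total X-ray
energy flux per unit observed energy,
\be
y(\boldsymbol\theta)=\kappa\int P\,dx_3 ,\qquad
F(E_0)=\frac{1+z}{4\pi D_L^2}\int n_e^2\,
\Lambda\big((1+z)E_0,T\big)\,dV ,
\label{data}
\ee
where $\kappa=\sigma_T/m_ec^2$, $x_3$ runs along the line of sight and
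$n_e^2\Lambda(E,T)$ is the emissivity. We make three assumptions.

(i) Eq.~(\ref{data}) holds with a known $\Lambda$. Thus the gas is
thermal and optically thin, and subtends a small angle. As in
\cite{uzan,dgm}, a violation of duality rescales the X-ray flux and
leaves $y$ unchanged.

(ii) The data cover the whole system, and unrelated signals have been
removed. Noise, resolution and bandwidth are treated later.

(iii) The orientation of the cluster is a uniformly distributed rotation
$R$. This follows from statistical isotropy if clusters are selected on
redshift, total X-ray spectrum or total SZ flux, since none of these
depends on $R$. It fails for a selection on central brightness or
apparent shape.

We write $\av{\cdots}$ and $\Var$ for the mean and variance over $R$ of a
fixed cluster. An estimator that is unbiased in this sense is unbiased
for any population of clusters.

We start from the X-ray data. Let $W(E)$ be a weight such that
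\be
\int W(E)\,\Lambda(E,T)\,dE=T^2 .
\label{weight}
\ee
Inserting Eq.~(\ref{data}) and exchanging the integrals, we find
\be
M\equiv4\pi\kappa^2(1+z)^4\int W\big((1+z)E_0\big)F(E_0)\,dE_0
=\frac{\kappa^2}{\eta^2D_A^2}\int P^2\,dV .
\label{M}
\ee
The observable $M$ is linear in the spectrum and involves no temperature
fit. For bremsstrahlung in the Born approximation \cite{karzas} the
weight is explicit. In that case $\Lambda=A\,T^{-1/2}g(E/T)$, where $A$
depends only on the composition and
\be
g(x)=e^{-x/2}K_0(x/2)=\int_1^\infty\frac{e^{-xt}\,dt}{\sqrt{t(t-1)}} .
\label{g}
\ee
Integrating first over $x$ and then over $t$ gives
\be
\int_0^\infty E^{s-1}\Lambda(E,T)\,dE
=A\,\frac{\sqrt\pi\,\Gamma(s)^2}{\Gamma(s+1/2)}\;T^{s-1/2},\qquad s>0 .
\label{mellin}
\ee
Taking $s=5/2$, we see that Eq.~(\ref{weight}) holds at all temperatures
for
\be
W(E)=\frac{32}{9\pi^{3/2}A}\,E^{3/2} .
\label{born}
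\ee

We now turn to the SZ data. Let $\tilde y(\ell,\phi)=\int
y\,e^{-i\boldsymbol\ell\cdot\boldsymbol\theta}d^2\theta$, where $\phi$ is
the position angle of $\boldsymbol\ell$. We define a distance for each
direction on the sky, and its harmonics:
\be
d(\phi)=\frac{1}{2\pi^2M}\int_0^\infty\ell^2\,
|\tilde y(\ell,\phi)|^2\,d\ell ,\qquad
d_m=\int_0^{2\pi}\frac{d\phi}{2\pi}\,d(\phi)\,e^{-2im\phi} .
\label{dphi}
\ee
Our estimators of the distance and of its variance are
\be
\Dh=d_0 ,\qquad \Vh=2\sum_{m\ge1}\frac{|d_m|^2}{4m^2-1} .
\label{est}
\ee
The main result of this paper is that, {\it under assumptions (i)--(iii)
and Eq.~(\ref{weight}), every cluster satisfies}
\be
\av{\Dh}=\eta^2D_A ,\qquad \av{\Vh}=\Var\Dh .
\label{main}
\ee

To prove this, let ${\bf u}_\phi$ be the unit vector on the sky at
position angle $\phi$, expressed in the frame of the cluster, and let
$\tilde P$ be the three-dimensional Fourier transform of $P$. Transverse
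lengths are $D_A\boldsymbol\theta$, so Eq.~(\ref{data}) gives
$\tilde y(\ell,\phi)=\kappa D_A^{-2}\tilde P(\ell\,{\bf u}_\phi/D_A)$.
Setting $\ell=kD_A$ and using Eq.~(\ref{M}), we obtain
\be
d(\phi)=\D\,\alpha({\bf u}_\phi),\qquad
\alpha({\bf u})=\frac{\int_0^\infty k^2|\tilde P(k{\bf u})|^2\,dk}
{2\pi^2\int P^2\,dV} .
\label{alpha}
\ee
Parseval's identity, $\int P^2dV=\int|\tilde P|^2d^3k/(2\pi)^3$, states
that $\alpha$ has mean one on the unit sphere. By (iii) each
${\bf u}_\phi$ is uniform on that sphere. Hence $\av{d(\phi)}=\D$, which
gives the first identity.

For the second, let
$\xi(\gamma)=\av{\alpha({\bf u}_\phi)\alpha({\bf u}_{\phi+\gamma})}$.
This is the mean of $\alpha({\bf u})\alpha({\bf u}')$ over all pairs of
directions at angle $\gamma$. For two independent uniform directions the
angle has density $\frac12\sin\gamma$ and the mean of the product is one,
so $\frac12\int_0^\pi\xi(\gamma)\sin\gamma\,d\gamma=1$. Therefore the
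observable
\be
U=\int_0^{2\pi}\!\frac{d\phi}{2\pi}\int_0^{2\pi}\!\frac{d\phi'}{2\pi}\;
\frac\pi2\,|\sin(\phi-\phi')|\;d(\phi)\,d(\phi')
\ee
has $\av U=\D^2$. The uniformly convergent series
\be
\frac\pi2|\sin\gamma|=1-2\sum_{m\ge1}\frac{\cos2m\gamma}{4m^2-1}
\ee
shows that $U=\Dh^2-\Vh$. Thus $\av\Vh=\av{\Dh^2}-\D^2$, where the two
sides are finite or infinite together. All averages may be exchanged
because the integrands are non-negative. This completes the proof of
Eq.~(\ref{main}). The scatter due to the unseen elongation along the line
of sight, which is set to $15\%$ for every cluster in \cite{bonamente},
can therefore be measured from the anisotropy of the maps.

One may ask whether a more elaborate function of the same data could do
better. We call an estimator $G(y,F)$ regular if, at fixed $z$ and $F$,
it is continuous and bounded on bounded sets of non-negative maps for the
norm
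\be
\|y\|=\int|y|\,d^2\theta+
\Big(\int\ell\,|\tilde y|^2\,d^2\ell\Big)^{1/2} .
\ee
The estimator $\Dh$ is regular. Let $\bar G$ be the average of $G$ over
the group $O(2)$ of rotations and reflections of the map. We show that
{\it if $G$ is regular and $\av G=\D$ for every cluster, then}
\be
\bar G=\Dh\qquad\mbox{\it and}\qquad\Var G\ge\Var\Dh\quad
\mbox{\it for every cluster.}
\label{unique}
\ee
The proof uses the completeness method of Lehmann and Scheff\'e
\cite{lehmann}, together with Gaussian mixtures and their Gram matrices,
which were used in random tomography in \cite{panaretos}.

We need a lemma. Let $\Pi X$ denote the first two rows of a $3\times n$
matrix $X$. Let $h(Z)$ be a function of $2\times n$ matrices, integrable
against every non-degenerate Gaussian, with $h(OZ)=h(Z)$ for all
$O\in O(2)$. {\it If $\av{h(\Pi RX)}=0$ for almost every $X$, then $h=0$
almost everywhere.} Indeed, draw $X$ with density proportional to
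$\exp(-\tr BX^TX)$, where $B$ is a positive definite $n\times n$ matrix.
The rows of $X$ are independent, and $RX$ has the same law as $X$.
Averaging the hypothesis over $X$ gives
\be
\int h(Z)\,e^{-\tr BZ^TZ}\,dZ=0\qquad\mbox{for all }B>0 .
\ee
By the uniqueness of Laplace transforms, $h(Z)e^{-\tr Z^TZ}$ then
integrates to zero against every bounded function of $Z^TZ$. Two matrices
with the same $Z^TZ$ differ by an element of $O(2)$, so the sign of $h$
is such a function. Hence $\int|h|e^{-\tr Z^TZ}dZ=0$, which proves the
lemma.

To derive Eq.~(\ref{unique}), note that each $O\in O(2)$ extends to the
rotation ${\rm diag}(O,\det O)$ of space. It therefore preserves the law
of the map, and $\av{\bar G-\Dh}=0$ for every cluster. Now fix a spectrum
$F$ produced by some cluster. In angular coordinates the function
$p=\kappa D_AP$ satisfies
\be
y=\int p\,d\theta_3 ,\qquad M=\D^{-1}\int p^2\,d^3\theta .
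\ee
Any $p$ is compatible with this $F$. The shape of the spectrum depends
only on the distribution of $T$ under the weight $P^2dV$, which we can
reproduce by assigning $T({\bf x})$ suitably. Its amplitude can then be
matched by the choice of $D_A$.

Take for $p$ a sum of $n$ spherical Gaussians of fixed width $\sigma$ and
fixed positive amplitudes, centred on the columns of $X$. Its map $y_Z$
depends only on $Z=\Pi X$, and $\|y_Z\|$ is bounded uniformly in $Z$ by
the triangle inequality. So $h(Z)=(\bar G-\Dh)(y_Z,F)$ is bounded,
continuous and $O(2)$ invariant, and it vanishes by the lemma. These
maps, for all $n$, $\sigma$ and amplitudes, are dense. In fact the
Gaussian smoothing of a map converges to it in norm as $\sigma\to0$, and
the smoothed map is a norm limit of finite positive sums of shifted
Gaussians. By continuity $\bar G=\Dh$. Finally, $(\bar G-\D)^2$ is at
most the $O(2)$ average of $(G-\D)^2$ by convexity, and averaging over
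$R$ gives the inequality in Eq.~(\ref{unique}).

\medskip

In the second step we compare $\Dh$ with the estimators in use. Suppose
that $n_e$ and $T$ are constant on similar ellipsoids
$\boldsymbol\theta^TS^{-1}\boldsymbol\theta={\rm const}$, with any radial
profiles. Then $\tilde P$ is a function of ${\bf k}^TS{\bf k}$, and
rescaling $k$ in Eq.~(\ref{alpha}) gives
\be
\alpha({\bf u})=\sqrt{\det S}\;({\bf u}^TS{\bf u})^{-3/2} .
\ee
The prefactor follows from the unit mean of $\alpha$, because the region
${\bf k}^TS{\bf k}\le1$ has volume $4\pi/(3\sqrt{\det S})$. Let $S_2$ be
the $2\times2$ block of $S$ on the sky. Its eigenvalues $a^2\ge b^2$ are
the squared semi-axes of the projected ellipse. The half-length $\lambda$
of the central chord along the line of sight obeys
$\lambda^{-2}=(S^{-1})_{33}$, so $\det S=a^2b^2\lambda^2$ by Cramer's
rule. Hence
\be
d(\phi)=\D\,\lambda\,ab\,(a^2\cos^2\phi+b^2\sin^2\phi)^{-3/2} .
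\label{dell}
\ee
The radius of curvature of the ellipse at normal angle $\phi$ is
$a^2b^2(a^2\cos^2\phi+b^2\sin^2\phi)^{-3/2}$, and its integral over
$\phi$ is the perimeter $C$. We obtain
\be
\Dh=\frac{\D\lambda}{\theta_*} ,\qquad
\theta_*=\frac{2\pi ab}{C}=\frac{2\times{\rm area}}{\rm perimeter} .
\label{rule}
\ee
A conventional analysis with the correct radial profiles measures the
length $\D\lambda$ from the central SZ and X-ray signals, and divides it
by an angular size. Eq.~(\ref{rule}) identifies the angular size that
makes the result unbiased for all intrinsic axis ratios.

No other choice does so, even with the help of X-ray images. To see this,
fix the radial profiles, and let $S$ vary while the central density and
$D_A$ are adjusted to keep the total SZ and X-ray fluxes fixed. All the
images then depend on $S_2$ alone, and so does any estimator $G$. Put
$S=XX^T$, so that $S_2=ZZ^T$. If $|G|$ is bounded by a power of $a+1/b$,
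it is integrable against Gaussians for $n$ large enough, since the
Wishart density of $b^2$ is $O(b^{n-3})$ near zero. If $G$ is unbiased
for all $S$, the lemma gives $\bar G=\Dh$ for almost every $S_2$.

Since $C>\pi(a+b)$ for $a\ne b$, we have
\be
\theta_*<\frac{2ab}{a+b}<\sqrt{ab}<\frac{a+b}{2}<a .
\ee
Each of these familiar sizes therefore gives a distance that is biased
low for every non-spherical ellipsoid. The 25 clusters of
\cite{defilippis} have a weighted median $a/b=1.24$. At this value,
distances based on $\sqrt{ab}$, $(a+b)/2$ and $a$ must be multiplied by
$1.009$, $1.015$ and $1.123$. The last case is of practical interest. The
elliptical distances of \cite{defilippis} are normalized to the major
axis, because they were meant to measure elongations, but they have since
been used as cluster distances in duality tests \cite{holanda,meng}. The
factor $C/2\pi b$ that they require runs from $1.01$ to $1.30$ over the
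sample. Its typical value changes $\eta=\sqrt{\D/D_A}$ by $6\%$, twice
the error quoted in \cite{dgm}. We do not extract a value of $\eta$ from
this sample, since its authors find that it is not randomly oriented.

The scatter is modest. Expanding Eq.~(\ref{dell}) in
$\epsilon=(a^2-b^2)/(a^2+b^2)$ gives $|d_1|/d_0=3\epsilon/4+
O(\epsilon^3)$, and hence
\be
\Vh/\Dh^2=\tfrac38\,\epsilon^2+O(\epsilon^4) .
\label{scatter}
\ee
For $a/b=1.24$ this is a scatter of $13\%$ per cluster.

A real instrument covers a finite range of multipoles
$\ell_1<\ell<\ell_2$ and of rest-frame energies $E_1<E<E_2$. We restrict
Eq.~(\ref{dphi}) to this range, and allow any weight $W$, writing
$\int W\Lambda\,dE=T^2[1+\delta(T)]$ with $|\delta|<1$. Repeating the
steps that led to Eq.~(\ref{alpha}), we find exactly
\be
\av\Dh=\eta^2D_A\,\frac{f}{1+\bar\delta} ,\qquad
\bar\delta=\frac{\int\delta(T)P^2dV}{\int P^2dV} ,\qquad
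f=\frac{\int_{\ell_1<kD_A<\ell_2}|\tilde P|^2d^3k}
{\int|\tilde P|^2d^3k} .
\label{finite}
\ee
The identity $\av\Vh=\Var\Dh$ still holds, since its proof applies to any
non-negative function on the sphere.

The X-ray error obeys $|\bar\delta|\le\max|\delta(T)|$, with the maximum
taken over the temperatures present. It can thus be bounded without
knowing how these temperatures are distributed. Eq.~(\ref{g}) implies
$g(x)\le\sqrt{\pi/x}\,e^{-x}$, so truncating the weight (\ref{born})
gives
\be
0\le-\delta(T)\le\frac{32}{9\pi}\left[\frac{E_1^2}{2T^2}
+\Big(1+\frac{E_2}{T}\Big)e^{-E_2/T}\right] .
\ee
For any mixture of gas between $3$ and $8$~keV, observed from $0.3$ to
$60$~keV, this is at most $1.1\%$.

So wide a band is not required in principle. For the emissivity
(\ref{g}) and a range $0<T_1\le T\le T_2$, a weight supported in any
given energy interval, for instance one free of lines, can make
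$\max|\delta|$ arbitrarily small. Otherwise the Hahn-Banach theorem would
give a non-zero signed measure $\nu$ on $[T_1,T_2]$ with
$\int\Lambda(E,T)\,d\nu(T)=0$ throughout the interval. This function of
$E$ is analytic, so it would vanish for all $E>0$. Eq.~(\ref{mellin})
with $s=\frac12,\frac32,\dots$ would then make all moments of $\nu$
vanish, which forces $\nu=0$. The price of a narrow band is an
oscillating weight that amplifies noise and calibration errors
\cite{craig}. For a real plasma, $W$ and $\delta$ should be computed from
tabulated emissivities over the allowed abundances. We have not done this
calculation, which involves atomic physics but no cluster geometry.

The SZ factor satisfies $f\le1$, and it depends on the pressure alone.
Clumps of gas in pressure equilibrium with their surroundings leave $f$
unchanged, however small and dense they are. As an example,
$P\propto(1+r^2/r_p^2)^{-2}$ has $\tilde P\propto e^{-kr_p}$, and the
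fraction of $\int P^2dV$ above the multipole $\ell$ is
$e^{-v}(1+v+v^2/2)$, with $v=2\ell r_p/D_A$. For $r_p/D_A=2'$ and
$200<\ell<8000$ this gives $f=0.993$.

Unresolved pressure fluctuations lower $f$. They cannot imitate a loss of
X-ray photons ($\eta>1$), but they can hide one. No method based on SZ
and X-ray data alone can avoid this. Indeed, multiply $n_e$ by
$1+\beta\cos({\bf q}\cdot{\bf x})$ at fixed $T$, with $|\beta|\le1$, and
let $|{\bf q}|\to\infty$. By the Riemann-Lebesgue lemma, every SZ map of
finite resolution is unchanged in the limit. Every X-ray spectrum, and
every X-ray image of finite resolution, is multiplied by $1+\beta^2/2$,
exactly as for a change in $\eta$.

\medskip

In the third step we return to cosmology, taking $f=1$ and $\bar\delta=0$
(otherwise Eq.~(\ref{finite}) applies). For the $i$-th cluster let
$Q_i=M_i\Dh_i$, which depends on the SZ map only. Eq.~(\ref{main})
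becomes
\be
\av{Q_i-M_i\,\eta^2(z_i)D_A(z_i)}=0 .
\label{moment}
\ee
This form also holds on average over the noise. The quantity $M_i$ is
linear in the X-ray data, and in $Q_i$ we can replace $|\tilde y|^2$ by
${\rm Re}\,\tilde y_1\tilde y_2^*$, using two maps with independent noise
of zero mean. The clusters may be combined with any weights $\omega_i$
that are independent of orientation and noise. In particular, $\Dh_i$ and
$\Vh_i$ should not enter the weights.

To constrain dark energy we set $\eta=1$ and insert, for a flat universe,
\be
D_A(z)=\frac{c}{1+z}\int_0^z\frac{dz'}{H(z')} ,\qquad
\frac{H^2}{H_0^2}=(1-\Omega_w)(1+z)^3+\Omega_w(1+z)^{3(1+w)} .
\ee
The residuals in Eq.~(\ref{moment}) then have zero mean at the true
parameters, however the structure of clusters evolves. This is important
for $w$. At $w=-1$,
\be
\frac{\partial\ln D_A}{\partial w}=-\frac32\,\Omega_wH_0^2\,
\frac{\int_0^z\ln(1+z')H^{-3}dz'}{\int_0^zH^{-1}dz'} ,
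\ee
which for $\Omega_w=0.7$ is about $-0.09$ at $z=0.2$ and $-0.19$ at
$z=0.9$. With $H_0$ free, a drift of only $1\%$ in the bias of a cluster
model across this range shifts $w$ by about $0.1$.

To test duality against a cosmological model with distance $D_A^{\rm th}$,
or against SN-Ia with distance $D_L^{\rm SN}$, we take $\eta$ constant in
a redshift bin and form
\be
\widehat{\eta^2}=\frac{\sum_i\omega_iQ_i}
{\sum_i\omega_iM_iD_A^{\rm th}(z_i)} ,\qquad
\widehat\eta=\frac{\sum_i\omega_iQ_i}
{\sum_i\omega_iM_iD_L^{\rm SN}(z_i)/(1+z_i)^2} .
\label{eta}
\ee
Since $D_L^{\rm SN}/(1+z)^2=\eta D_A$, Eq.~(\ref{moment}) gives
\be
\av{\widehat{\eta^2}}=\eta^2 ,\qquad \av{\widehat\eta}=\eta .
\ee
If the denominators are noisy, these are the ratios of the mean numerator
to the mean denominator. The estimator $\widehat\eta$ depends on neither
a cosmological model nor a cluster model. If the violation differs
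between the X-ray and optical bands, it measures
$\eta_X^2/\eta_{\rm opt}$ (see \cite{hu2}); the supernova test of
\cite{dgm} corresponds to $\eta_X=1$.

For independent orientations, the orientation variance of either
estimator is estimated without bias by $\sum_i\omega_i^2M_i^2\Vh_i$
divided by the square of its denominator. With the scatter of
Eq.~(\ref{scatter}), $N$ equally weighted clusters contribute an error of
about $0.13/\sqrt N$ to $\widehat\eta$, or $0.4\%$ for $N=1000$.
Measurement errors must be added to this, but no prior on the gas
distribution is needed. A calibration factor common to all clusters
cancels in the ratio of two redshift bins.

\section{Conclusions}

We have shown that the SZ/X-ray distance can be measured without a model
of the cluster. Earlier analyses either assume a geometry
\cite{dgm,holanda,meng,hu1,hu2} or correct for it with simulations
\cite{kozmanyan,deluca}. The estimator of Eq.~(\ref{est}) has mean
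exactly $\eta^2D_A$ for every distribution of density and temperature,
and it comes with an unbiased estimate of its own orientation variance.
No regular estimator based on the SZ map and the total X-ray spectrum can
be unbiased for all clusters and have less scatter. For ellipsoids the
method reduces to the rule of Eq.~(\ref{rule}), which can be applied
directly to existing elliptical fits.

The improvement is in the method. We have not analysed maps or mock
observations, and we do not claim a tighter measured bound on $\eta$ or
$w$ than those now obtained from baryon acoustic oscillations and SN-Ia
(see e.g.\ \cite{das}). A measurement will need a sample selected on
total flux, and SZ maps that contain each system and resolve its
pressure. It will also need well calibrated X-ray spectra, preferably
extending to hard energies. Calibration errors, about $12\%$ in the data
of \cite{bonamente}, are not reduced by our method. With such data,
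clusters would test dark energy and distance duality independently of the
sound horizon and of hydrodynamical simulations.

\end{document}
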